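\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\ZR}{\mathbb{R}}
\newcommand{\ZT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZC}{\mathbb{C}}
\newcommand{\Id}{{\bf 1}}
\newcommand{\BR}{{\rm Br}}

\begin{document}

\title{A short proof of Wu's weighted $L^2$ estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
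We give a short proof of Wu's weighted $L^2$ estimate for the broad Fourier extension operator in $\ZR^2$.
The proof uses neither decoupling nor induction on scales.
It consists of two $TT^\ast$ lemmas, a stopping-time argument, and one application of the planar two-ends Furstenberg inequality.
\end{abstract}

\maketitle

\section{Introduction}

Wu \cite{Wu} proved a weighted $L^2$ estimate which, on one-dimensional sets, goes beyond the bilinear restriction theorem.
His proof combines an incidence theorem with refined decoupling and an induction on scales.
We show that the last two ingredients can be replaced by elementary consequences of van der Corput's lemma.

\subsection{Overview}
Fix a smooth compact curve $S\subset\ZR^2$ whose curvature does not vanish, with arc length measure $\si_S$.
Its extension operator is
\[
    E_Sf(x)=\int_S e^{ix\cdot\xi}f(\xi)\,d\si_S(\xi).
\]
The estimate concerns the broad part of $E_Sf$, a notion that goes back to Guth \cite{Guth}, on sets obeying a non-concentration condition.

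\begin{definition}
\label{def-broad}
Cover $S$ by a boundedly overlapping family $\Si$ of $K^{-1}$-arcs, and write $f_\si=f\Id_\si$.
For a positive integer $A$, let $\BR_AE_Sf(x)$ be the $A$-th largest of the numbers $|E_Sf_\si(x)|$, $\si\in\Si$, or zero if $\#\Si<A$.
\end{definition}

\begin{definition}
A finite set $P\subset\ZR^2$ is a {\bf Katz--Tao $(\de,1)$-set} if every ball of radius $r\in[\de,1]$ contains $O(r/\de)$ of its points.
For a union of $\de$-balls, the condition is imposed on the centers.
\end{definition}

The result we prove is \cite[Theorem 1.3]{Wu}.

\begin{theorem}[Wu]
\label{main-thm}
Suppose that $R\geq1$, $\e>0$, $K\leq R^{\e^4}$, $0<\e'<\log K/\log R$ and $A\geq R^{\e'}$.
If $X\subset B_R$ is a union of unit balls and $R^{-1}X$ is a Katz--Tao $(R^{-1},1)$-set, then
\begin{equation}
\label{main-esti}
    \|\BR_AE_Sf\|_{L^2(X)}\leq C_{\e,\e'}R^\e|X|^{2/9}\|f\|_2.
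\end{equation}
\end{theorem}

The original proof uses the two-ends Furstenberg inequality of Wang and Wu \cite{WW1,WW2}, the refined form \cite{GIOW} of Bourgain--Demeter decoupling \cite{BD}, and a two-ends reduction carried out by induction on scales.
With the same tools, Cao, Guo, Li and Wang \cite{CGLW} treated sets of other dimensions, and Zhao and Zhao \cite{ZZ} lowered $2/9$ to $13/62$.
An example in \cite{Wu} rules out exponents below $1/6$.
For a different notion of broadness, Chen, Fan, Jiang, Liu and Zheng \cite[Proposition 2.2]{CFJLZ} recently obtained the $L^3$ bound that corresponds to $1/6$, by a multiscale argument that also uses decoupling.

We do not improve the exponent.
Our proof of Theorem \ref{main-thm} uses a single wave packet decomposition, and no decoupling, bilinear restriction, parabolic rescaling or induction.
The one deep result we quote is the two-ends Furstenberg inequality (Theorem \ref{furstenberg}), a statement about lines and balls that rests on \cite{OS,RW} and is quoted in all the proofs above.

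Some input that distinguishes $\ZR$ from $\ZC$ is necessary.
Indeed, consider the phase ${\rm Re}(z_1\xi+z_2\xi^2)$ with $z\in\ZC^2$, and a small constant $c$.
Let $f$ be the indicator function of $\{|\xi|\leq1,\ |{\rm Im}\,\xi|\leq c/R\}$, and let $X$ be the $c$-neighborhood of $(i\ZR)^2\cap B_R$, which has half the ambient dimension.
The phase is $O(c)$ there, so about $K$ discs of radius $K^{-1}$ each contribute about $(KR)^{-1}$ on $X$.
The broad norm is thus $\gtrsim K^{-1}|X|^{1/4}\|f\|_2$, and the complex analogue of \eqref{main-esti} fails.

\subsection{Ideas of the proof}
Ignoring small losses, we must show that if $\|f\|_2^2=s$, then a one-dimensional set has at most $s^{9/5}$ points where $\BR_AE_Sf\geq1$.

First, up to a small uniform error, different squares of side $s^2$ behave as if their data were orthogonal (Lemma \ref{local-lem}).
So one such square suffices, and this replaces the induction on scales.
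Next, the incidence theorem lets us discard $s^{9/5}$ points, together with the tall wave packets, so that the $L^2$ mass passing through any remaining square of side $t$ is at most $s^{-3/5}(s+t)$.
Finally, let $Y$ be any set of remaining points.
By $TT^\ast$, a square $B$ of side $t$ that maximizes $\#(Y\cap B)/t^{1/2}$ must carry mass at least $t^{1/2}$.
Hence $t$ cannot lie between $s^{4/5}$ and $s^{6/5}$, while transversality shows that there are few larger squares with so much mass.
This gap in the scales replaces decoupling.

Several ingredients are borrowed.
Reading broadness as a two-ends condition on dual lines is Wu's idea \cite{Wu}.
Lemma \ref{local-lem} is a dual form of the kernel splitting of Tomas \cite{Tomas} and Bourgain \cite{Bourgain}, and Lemma \ref{HM-lem} is the Hal\'asz--Montgomery argument \cite{Montgomery}.
Removing tall wave packets is familiar from \cite{GMW}.
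Stopping squares of another kind, and the double counting of transverse tubes, appear in \cite[Section 3]{ZZ}.
The thinning used in Lemma \ref{incidence-lem}, and an application of the incidence theorem to truncated masses, appear in \cite[Lemmas 2.3 and 2.5]{CFJLZ}.

\medskip

\noindent{\bf Notation:}
We write $U\lesssim V$ or $U=O(V)$ for $U\leq CV$, and $U\sim V$ for $U\lesssim V\lesssim U$.
Constants, and the meaning of ``large'', may depend on the curve, the overlap and Katz--Tao constants, and the exponents $\e,\e',\eta,\be$.
A finite set is called {\bf one-dimensional} if every ball of radius $r\geq1$ contains $O(r)$ of its points.

\section{Proof of Theorem \ref{main-thm}}

\subsection{Preliminary reductions}
Let $\Phi$ be smooth on $[-2,2]$ with $|\Phi''|\sim1$, and put
\[
    Ef(x)=\int_{-2}^2e_x(\xi)f(\xi)\,d\xi,\qquad e_x(\xi)=e^{i(x_1\xi+x_2\Phi(\xi))}.
\]
Van der Corput's lemma (the second derivative test if $|x_1|\lesssim|x_2|$, the first derivative test otherwise) gives, for every interval $I\subset[-2,2]$,
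\begin{equation}
\label{decay}
    \Big|\int_Ie_x\overline{e_y}\Big|\lesssim(1+|x-y|)^{-1/2}.
\end{equation}
When working with $E$, we let $\Si$ be a family of intervals in $[-1,1]$ at mutual distances at least $K^{-1}$, so that $\#\Si\lesssim K$.
We define $\BR_AEf$ as in Definition \ref{def-broad}.
The theorem will follow from a local estimate and a localization lemma.

\begin{proposition}
\label{main-prop}
Let $0<\be<\eta<1/2$, and let $s$ be a large power of $2$.
Suppose that $K\leq s^\eta$, $A\geq s^\be+2$ and $\|f\|_2^2\leq s$.
If $X\subset[0,s^2)^2$ is one-dimensional and $\BR_AEf\geq1$ on $X$, then
\[
    \#X\lesssim s^{4/5+14\eta}\|f\|_2^2.
\]
\end{proposition}

\begin{lemma}
\label{local-lem}
Let $\cq$ be the grid of half-open squares of side $s^2$, and let $X\subset\ZR^2$ be finite.
For any interval $\si\subset[-1,1]$ and $f\in L^2(\si)$, there are $f_Q\in L^2(\si)$, $Q\in\cq$, such that
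\[
    \sum_Q\|f_Q\|_2^2\leq9\|f\|_2^2,\qquad |Ef-Ef_Q|\lesssim s^{-1/2}\|f\|_2\quad\text{on }X\cap Q.
\]
\end{lemma}

\begin{proof}
For $b:X\to\ZC$, let $G_Qb=\sum_{x\in X\cap Q}b(x)e_x\in L^2(\si)$.
Expand $\|\sum_QG_Qb\|_2^2$.
Use Cauchy--Schwarz for pairs of equal or neighboring squares, and \eqref{decay} for the other pairs, which are at least $s^2$ apart.
This gives
\[
    \Big|\sum_{x\in X}b(x)Ef(x)\Big|\leq\|f\|_2\Big\|\sum_QG_Qb\Big\|_2
    \leq\|f\|_2\Big[3\Big(\sum_Q\|G_Qb\|_2^2\Big)^{1/2}+Cs^{-1/2}\|b\|_1\Big].
\]
The bracket is a norm on $\ell^2(\cq;L^2(\si))\oplus\ell^1(X)$, evaluated at $((G_Qb)_Q,b)$.
By the Hahn--Banach theorem, there are $(f_Q)_Q$ and $h$ with $\sum_Q\|f_Q\|_2^2\leq9\|f\|_2^2$ and $\|h\|_\infty\leq Cs^{-1/2}\|f\|_2$ such that, for all $b$,
\[
    \sum_{x\in X}b(x)Ef(x)=\sum_Q\int_\si f_Q\,G_Qb+\sum_{x\in X}b(x)h(x).
\]
Take $b$ to be the indicator function of a point.
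\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}, assuming Proposition \ref{main-prop}]
Normalize $\|f\|_2=1$.
In each closed lattice unit square that meets $X$, choose a point where $\BR_AE_Sf$ is largest.
These points form a one-dimensional set $X_0$ with $\#X_0\lesssim|X|\lesssim R$.
We claim that for all $\la>0$,
\begin{equation}
\label{level-set}
    \#\{x\in X_0:\BR_AE_Sf(x)\geq\la\}\lesssim R^{3\e}\la^{-18/5}.
\end{equation}
Then the $k$-th largest value of $\BR_AE_Sf$ on $X_0$ is $\lesssim(R^{3\e}/k)^{5/18}$, and \eqref{main-esti} follows from
\[
    \|\BR_AE_Sf\|_{L^2(X)}^2\lesssim\sum_{k\leq\#X_0}(R^{3\e}/k)^{5/9}\lesssim R^{5\e/3}|X|^{4/9}.
\]

Since $\BR_AE_Sf\lesssim1$ and $\#X_0\lesssim R$, in proving \eqref{level-set} we may assume that $\e<1/3$, that $R^{-5/18}\leq\la\lesssim1$, and that $R$ is large.
Then $K>R^{\e'}$ is large too.
Split the arcs into $O(1)$ families, each of which, after a rigid motion, lies on the graph of some $\Phi$ as above and projects to $K^{-1}$-separated intervals in $[-1,1]$.
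At each point counted in \eqref{level-set}, one of these families has $\gtrsim A$ arcs with $|E_Sf_\si|\geq\la$.
Fix a family, and absorb the arc length density and a factor $2/\la$ into $f$.
Now $\|f\|_2\lesssim\la^{-1}$, and we must count the points of the (rotated) set $X_0$ where $\BR_{A'}Ef\geq2$, with $A'\gtrsim A$.

Choose a power of two $s\sim R^\e\la^{-2}$ with $s\geq R^\e$.
As $s\lesssim R^{8/9}$, we have $s\leq R$.
Put $\eta=\e^3$ and $\be=\e'/2$.
Then $\be<\e^4<\eta$, $K\leq s^\eta$ and $A'\geq s^\be+2$.
Apply Lemma \ref{local-lem} to each $f_\si$ and sum over $\si$.
The errors are $O(R^{-\e/2})$, so we obtain functions $f_Q$ with
\[
    \sum_Q\|f_Q\|_2^2\lesssim\la^{-2},\qquad \BR_{A'}Ef_Q\geq\BR_{A'}Ef-1\quad\text{on }X_0\cap Q.
\]
In particular $\|f_Q\|_2^2\leq s$.
Translating $Q$ only modulates $f_Q$, so Proposition \ref{main-prop} applies in each $Q$.
The total number of points is therefore
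\[
    \lesssim s^{4/5+14\eta}\la^{-2}\lesssim R^{4\e/5+14\e^3}\la^{-18/5}\leq R^{3\e}\la^{-18/5}.\qedhere
\]
\end{proof}

\subsection{Wave packet decomposition and lemmas}
Until the end of the proof of Proposition \ref{main-prop}, we keep its notation and write $Q=[0,s^2)^2$.

Let $\Theta_\si$ be the set of dyadic intervals $\theta\subset[-1,1]$ of length $s^{-1}$ that meet $\si$.
Denote the center of $\theta$ by $\xi_\theta$, and let $v_\theta=\Phi'(\xi_\theta)$.
The slopes $v_\theta$ are $\gtrsim s^{-1}$-separated, the sets $\Theta_\si$ are disjoint, and
\begin{equation}
\label{transverse}
    |v_\theta-v_{\theta'}|\gtrsim K^{-1}\geq s^{-\eta}\qquad(\theta\in\Theta_\si,\ \theta'\in\Theta_{\si'},\ \si\neq\si').
\end{equation}
Wave packets are indexed by the sets $\ZT_\si=\Theta_\si\times\ZZ$.
Fix a smooth $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$.
For $T=(\theta,n)$, put
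\[
    \phi_T(\xi)=s\chi(s(\xi-\xi_\theta))e^{-isn\xi},\quad
    L_\theta(x)=\frac{x_1+v_\theta x_2}{s},\quad
    d(x,T)=1+|L_\theta(x)-n|.
\]
Expand $f_\si\Id_\theta$ in a Fourier series on the interval of length $2\pi/s$ centered at $\xi_\theta$, and multiply by $\chi(s(\xi-\xi_\theta))$.
We get $f_\si=\sum_{T\in\ZT_\si}c_T\phi_T$ in $L^2$.
By Parseval's identity and the bounded overlap of the cutoffs,
\begin{equation}
\label{orthogonality}
    s\sum_T|c_T|^2\leq\|f\|_2^2,\qquad
    \Big\|\sum_{T\in\ZT'}c_T\phi_T\Big\|_2^2\lesssim s\sum_{T\in\ZT'}|c_T|^2\quad\text{for any set }\ZT'.
\end{equation}
The substitution $\xi=\xi_\theta+u/s$ gives
\[
    |E\phi_T(x)|=\Big|\int e^{iu(L_\theta(x)-n)}\,\chi(u)e^{ix_2(\Phi(\xi_\theta+u/s)-\Phi(\xi_\theta)-v_\theta u/s)}\,du\Big|.
\]
When $|x_2|\leq s^2$, each $u$-derivative of the last exponential is $O(1)$.
Integrating by parts,
\begin{equation}
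\label{packet}
    |E\phi_T(x)|\leq C_N\,d(x,T)^{-N}\qquad(x\in Q,\ N\geq1).
\end{equation}

\smallskip

Let $\cd$ be the family of half-open dyadic squares $B\subset Q$ with side length $t_B\geq1$.
For a finite set $Y\subset Q$, define
\[
    \ka(Y)=\max_{B\in\cd}\frac{\#(Y\cap B)}{t_B^{1/2}}.
\]

\begin{lemma}
\label{HM-lem}
If $|Eg|\gtrsim1$ on $Y$, then $\#Y\lesssim(\log s)\,\ka(Y)\|g\|_2^2$.
\end{lemma}

\begin{proof}
Choose $|b(y)|=1$ with $b(y)Eg(y)\geq0$.
By Cauchy--Schwarz and \eqref{decay},
\[
    (\#Y)^2\lesssim\|g\|_2^2\Big\|\sum_{y\in Y}b(y)e_y\Big\|_2^2\lesssim\|g\|_2^2\sum_{x,y\in Y}(1+|x-y|)^{-1/2}.
\]
For fixed $x$, each of the $O(\log s)$ dyadic ranges of $1+|x-y|$ contributes $O(\ka(Y))$.
\end{proof}

We now state the two-ends Furstenberg inequality.
It is \cite[Theorem 1.5]{WW2} with $t=1$ and $\e=\e_1/2$; see also \cite[Theorem 2.1]{WW1}, and \cite{OWY} for a simplified proof.
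For $p\in\ZR^2$, let $\ell_p$ be the line $\{(v,p_1+p_2v):v\in\ZR\}$.

\begin{theorem}[Wang--Wu]
\label{furstenberg}
Let $0<\e_2<\e_1<1$, and let $P\subset[0,1]^2$ be a $\de$-separated Katz--Tao $(\de,1)$-set.
For $p\in P$, let $U_p\subset B(0,1)$ be a union of $\de$-balls in the $\de$-neighborhood of $\ell_p$.
Suppose that $|U_p|\geq\rho\de$, and that $|U_p\cap J|\lesssim\de^{\e_2}|U_p|$ for every $\de^{\e_1}$-ball $J$.
Then
\[
    \Big|\bigcup_{p\in P}U_p\Big|\gtrsim_{\e_1,\e_2}\de^{\e_1}\rho^{1/2}\sum_{p\in P}|U_p|.
\]
\end{theorem}

It is used only in the next lemma.

\begin{lemma}
\label{incidence-lem}
Given weights $w_T\geq0$, let $V_\si(x)=\sum_{T\in\ZT_\si}w_T\,d(x,T)^{-1-\eta}$.
Let $X_1$ be the set of $x\in X$ such that $V_\si(x)\geq1$ for at least $s^\be$ intervals $\si$.
Then
\[
    \#X_1\lesssim s^{3/2+2\eta}\sum_Tw_T^{3/2}.
\]
\end{lemma}

\begin{proof}
Put $W_{(\theta,n)}=4\sum_kw_{(\theta,k)}(1+|n-k|)^{-1-\eta}$ and $T_\theta(x)=(\theta,\lfloor L_\theta(x)\rfloor)$.
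Then
\[
    V_\si(x)\leq\sum_{\theta\in\Theta_\si}W_{T_\theta(x)},\qquad \sum_TW_T^{3/2}\lesssim\sum_Tw_T^{3/2},
\]
the second bound by Young's inequality.
Let $\Lambda=\log_2(4s)$.
Any sequence $b_1\geq\dots\geq b_{2s}\geq0$ satisfies $\sum_kb_k\leq\sum_MMb_M$, where $M$ runs over the $\Lambda$ values $1,2,4,\dots,2s$.
So if $V_\si(x)\geq1$, then for some such $M$ there are $M$ intervals $\theta\in\Theta_\si$ with $W_{T_\theta(x)}\geq(M\Lambda)^{-1}$.
By pigeonholing in $\si$ and then in $x$, there are a single $M$ and a set $X_2\subset X_1$ with $\#X_2\geq\#X_1/\Lambda$ such that this holds for at least $s^\be/\Lambda$ intervals $\si$ at each $x\in X_2$.

Let $\de=s^{-1}$, and identify $T=(\theta,n)$ with the point $(v_\theta,n\de)$.
These points are $\gtrsim\de$-separated.
For $x\in X_2$, form a set $Z_x$ by taking exactly $M$ of the above $T_\theta(x)$ from each of the above $\si$.
Then $Z_x$ lies in a fixed bounded region, within $\de$ of the line $\ell_{x/s^2}$.
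By \eqref{transverse}, a $\de^\eta$-ball contains $O(M)$ points of $Z_x$, and $M\leq\Lambda\de^\be\#Z_x\lesssim\de^{\be/2}\#Z_x$.
The union $Z$ of the sets $Z_x$ obeys
\begin{equation}
\label{Z-upper}
    \#Z\leq(M\Lambda)^{3/2}\sum_TW_T^{3/2}.
\end{equation}

List the points of $X_2$ so that those in any square of $\cd$ are consecutive.
Keep the first point and every $s$-th point after it.
At least $\de\#X_2$ points are kept, and $O(t_B/s)$ of them lie in any $B\in\cd$ with $t_B\geq s$.
So the corresponding points $p=x/s^2$ form a Katz--Tao $(\de,1)$-set $P$.

After shrinking the plane of the lines by a constant factor, and passing to a fixed proportion of $P$, we may assume that $Z\subset B(0,1/2)$ and that $P$ is $\de$-separated.
Let $U_p$ be the union of the $\de$-balls centered at the projections of the points of $Z_x$ onto $\ell_p$.
Then $|U_p|\sim\de^2\#Z_x\geq\de^2M$, and $U_p$ lies in the $2\de$-neighborhood of $Z$.
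Theorem \ref{furstenberg}, with $\e_1=\eta$, $\e_2=\be/2$ and $\rho\sim M\de$, yields
\[
    \#Z\gtrsim\de^\eta(M\de)^{1/2}M\,\#P\gtrsim\de^{3/2+\eta}M^{3/2}\Lambda^{-1}\#X_1.
\]
Compare this with \eqref{Z-upper}, and use $\Lambda^{5/2}\lesssim s^\eta$.
\end{proof}

\subsection{Main argument}

\begin{proof}[Proof of Proposition \ref{main-prop}]
Let $a=s^{-3/5}$.

\medskip

{\bf Step 1: The exceptional set.}
With $C_2$ from \eqref{packet}, apply Lemma \ref{incidence-lem} to
\[
    w_T=2C_2\min\{|c_T|,\ |c_T|^2/a\}.
\]
Since $w_T^{3/2}\lesssim|c_T|\,(|c_T|^2/a)^{1/2}=s^{3/10}|c_T|^2$, we get from \eqref{orthogonality} that
\[
    \#X_1\lesssim s^{3/2+2\eta}s^{3/10}s^{-1}\|f\|_2^2=s^{4/5+2\eta}\|f\|_2^2.
\]
As $A\geq s^\be+2$, each $x\in X\setminus X_1$ has two distinct intervals $\si_1,\si_2$ with
\begin{equation}
\label{good}
    |Ef_{\si_j}(x)|\geq1,\qquad V_{\si_j}(x)<1\qquad(j=1,2).
\end{equation}
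Fix one of the $O(s^{2\eta})$ pairs $\si_1\neq\si_2$, and let $Y$ be the set of $x\in X$ satisfying \eqref{good}.
It remains to prove
\begin{equation}
\label{goal}
    \#Y\lesssim s^{4/5+12\eta}\|f\|_2^2.
\end{equation}

\medskip

{\bf Step 2: The mass of a square.}
For $B\in\cd$ and $j=1,2$, define
\begin{gather*}
    \ZT_j(B)=\{T\in\ZT_{\si_j}:|c_T|\leq a,\text{ and }d(y,T)\leq s^\eta\text{ for some }y\in B\},\\
    m_j(B)=s\sum_{T\in\ZT_j(B)}|c_T|^2,\qquad m(B)=\min\{m_1(B),m_2(B)\}.
\end{gather*}
We claim that
\begin{align}
\label{mass-1}
    \#Y'&\leq s^\eta\ka(Y')\,m(B)&&\text{for all }Y'\subset Y\cap B,\\
\label{mass-2}
    m(B)&\lesssim s^{2\eta}a(s+t_B)&&\text{if $B$ meets $Y$},\\
\label{mass-3}
    \sum_{B:\,t_B=t}m(B)^2&\lesssim s^{3\eta}\|f\|_2^4&&\text{for all }t\geq s.
\end{align}

For \eqref{mass-1}, let $x\in Y\cap B$ and consider $Ef_{\si_j}(x)=\sum_{T\in\ZT_{\si_j}}c_TE\phi_T(x)$.
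By \eqref{packet} with $N=2$, the terms with $|c_T|>a$ contribute at most $V_{\si_j}(x)/2<1/2$.
The other terms outside $\ZT_j(B)$ have $|c_T|\leq1$ and $d(x,T)>s^\eta$.
They contribute $O_N(s^{1-\eta(N-1)})$, which is at most $1/4$ for $N=\lceil3/\eta\rceil$ and large $s$.
Hence $g=\sum_{T\in\ZT_j(B)}c_T\phi_T$ satisfies $|Eg|\geq1/4$ on $Y\cap B$, while $\|g\|_2^2\lesssim m_j(B)$ by \eqref{orthogonality}.
Lemma \ref{HM-lem} now gives \eqref{mass-1}, since $s$ is large.

For \eqref{mass-2}, take $x\in Y\cap B$.
Each $T\in\ZT_1(B)$ has $|c_T|^2\lesssim aw_T$ and $d(x,T)\lesssim s^\eta+t_B/s\lesssim s$, so that $d(x,T)^{1+\eta}\lesssim s^{2\eta}(1+t_B/s)$.
Thus $m_1(B)\lesssim s^{2\eta}a(s+t_B)V_{\si_1}(x)$, and $V_{\si_1}(x)<1$.

For \eqref{mass-3}, fix $T_1\in\ZT_{\si_1}$ and $T_2\in\ZT_{\si_2}$.
The squares $B$ of side $t$ with $T_j\in\ZT_j(B)$ lie in a strip of width $O(s^\eta t)$.
By \eqref{transverse}, the two strips intersect in area $O(s^{3\eta}t^2)$, so $O(s^{3\eta})$ squares lie in both.
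Now expand $\sum_Bm_1(B)m_2(B)$ and use \eqref{orthogonality}.

\medskip

{\bf Step 3: A gap in the scales.}
Call $B\in\cd$ {\bf heavy} if it meets $Y$ and $t_B^{1/2}\leq s^\eta m(B)$.
By \eqref{mass-2}, a heavy square satisfies $t_B^{1/2}\lesssim s^{-3/5+3\eta}(s+t_B)$.
Therefore
\begin{equation}
\label{gap}
    t_B^{1/2}\lesssim s^{2/5+3\eta}\ \text{ if }t_B\leq s,\qquad
    t_B^{1/2}\gtrsim s^{3/5-3\eta}\ \text{ if }t_B>s.
\end{equation}
Let $\cb$ be the family of heavy squares with $t_B>s$.
Summing \eqref{mass-3} over $O(\log s)$ side lengths, and using \eqref{gap} and $\|f\|_2^2\leq s$, we find
\begin{equation}
\label{few}
    \sum_{B\in\cb}t_B^{1/2}\leq s^{2\eta}\sum_{B\in\cb}\frac{m(B)^2}{t_B^{1/2}}
    \lesssim s^{-3/5+9\eta}\|f\|_2^4\leq s^{2/5+9\eta}\|f\|_2^2.
\end{equation}

Next, let $Y'\subset Y$ be nonempty, and let $B$ attain the maximum defining $\ka(Y')$.
By \eqref{mass-1},
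\[
    \ka(Y')\,t_B^{1/2}=\#(Y'\cap B)\leq s^\eta\ka(Y')\,m(B),
\]
so $B$ is heavy.
Also $\ka(Y')\lesssim t_B^{1/2}$, because $X$ is one-dimensional.
In view of \eqref{gap},
\begin{equation}
\label{sparse}
    \ka(Y')\lesssim s^{2/5+3\eta}\quad\text{whenever $\ka(Y')$ is attained at a square not in $\cb$}.
\end{equation}

\medskip

{\bf Step 4: Stopping time.}
Assign each point of $Y$ to the smallest square of $\cb$ that contains it.
Let $Y_B$ be the set of points assigned to $B$, and let $Y_0$ be the set of points lying in no square of $\cb$.

By \eqref{sparse}, $\ka(Y_0)\lesssim s^{2/5+3\eta}$.
Since $m(Q)\leq\|f\|_2^2$, \eqref{mass-1} gives
\[
    \#Y_0\lesssim s^{2/5+4\eta}\|f\|_2^2.
\]
Now let $B\in\cb$, and let $B'$ be a dyadic child of $B$ that meets $Y_B$.
Then $\ka(Y_B\cap B')$ is attained at a subsquare of $B'$.
That square contains a point of $Y_B$ and is smaller than $B$, so it is not in $\cb$.
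Applying \eqref{sparse} in each of the four children, we get $\#Y_B\lesssim s^{2/5+3\eta}t_B^{1/2}$.
By \eqref{few},
\[
    \sum_{B\in\cb}\#Y_B\lesssim s^{4/5+12\eta}\|f\|_2^2.
\]
Together with the bound for $Y_0$, this is \eqref{goal}.
\end{proof}

We close with the form of the theorem that \cite{Wu} applies to circular means, maximal operators and the Mizohata--Takeuchi problem.

\begin{corollary}[Wu]
Under the hypotheses of Theorem \ref{main-thm}, for every $q\geq18/5$,
\[
    \|\BR_AE_Sf\|_{L^q(X)}\leq C_{\e,\e'}R^\e\|f\|_2.
\]
\end{corollary}

\begin{proof}
Let $\|f\|_2=1$.
By \eqref{level-set}, $\int_X(\BR_AE_Sf)^{18/5}\lesssim\sum_{k\lesssim R}R^{3\e}/k\lesssim R^{18\e/5}$.
Larger $q$ follow because $\BR_AE_Sf\lesssim1$.
\end{proof}

\end{document}
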